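\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp coupled rearrangement inequalities, local and nonlocal, with applications to $L^2$-constraint minimizing problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We find the optimal remainder in Shibata's coupled rearrangement inequality, prove a counterpart for fractional Sobolev norms, and apply both to minimizing problems with several $L^2$-constraints. The question comes from problems such as
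\[
E_\alpha=\inf\Bigl\{\frac12\int_\RN|\nabla u|^2dx-\int_\RN G(|u|)\,dx;\ u\in H^1(\RN),\ \|u\|_2^2=\alpha\Bigr\}.
\]
The compactness of minimizing sequences, and with it the orbital stability of standing waves \cite{CL}, is governed by the subadditivity condition $E_{\alpha+\beta}<E_\alpha+E_\beta$ of Lions \cite{Lions}. For one constraint this condition is obtained by scaling. For systems, scaling works only under special assumptions on $G$.

Shibata \cite{Shibata} proposed instead to merge two functions $u,v$ into one function $u\star v$, by adding the lengths of their level sets on every line parallel to the $x_1$-axis. His main result \cite[Theorem 2.4]{Shibata} is that
\begin{equation}\label{eq:shibata}
\|\nabla(u\star v)\|_p^p<\|\nabla u\|_p^p+\|\nabla v\|_p^p
\end{equation}
when $u,v\in W^{1,p}(\RN)$ are positive, of class $C^1$, vanish at infinity and decrease in $|x_1|$. Ikoma \cite{Ikoma} proved, under similar hypotheses, a version in which the $N$-dimensional volumes are added. These results do not estimate the gain. They are therefore applied to minimizers, whose regularity and positivity must be shown first. The closest quantitative result we know is due to Garrisi \cite[Lemma 3.1]{Garrisi}, following Byeon \cite{Byeon}; see also \cite{GG}. It says, for $p=2$, that symmetrizing the sum of two separated bumps gains on each line $3/4$ of the one-dimensional energy of the lower bump. We know of no earlier version of \eqref{eq:shibata} for fractional norms.

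We work with slices of any dimension $k$, so that $k=1$ is Shibata's rearrangement and $k=N$ is Ikoma's. The gain is measured by the minimum $V=\min\{u^\star,v^\star\}$ of the two symmetrized functions. For $k=N$, our main theorem states that
\begin{equation}\label{eq:intro}
\|\nabla(u\star v)\|_p^p+\bigl(1-(2^{1-1/N}-1)^p\bigr)\|\nabla V\|_p^p\le\|\nabla u\|_p^p+\|\nabla v\|_p^p
\end{equation}
for all $u,v\in W^{1,p}(\RN)$ and $1\le p<\infty$, and that the constant is optimal. There is an optimal inequality of this kind for every $k$, and it tells exactly which pairs $u,v$ satisfy \eqref{eq:shibata}.

We also prove an optimal inequality for finite differences. It gives \eqref{eq:shibata}, with a remainder, for the Gagliardo seminorm of $W^{s,p}$ and for other nonlocal energies. For $k=N\ge2$, we show that \eqref{eq:intro} holds for the Gagliardo seminorm with the constant $1-(2^{1-1/N}-1)^{sp}$ if and only if $sp\ge2$, and that this constant is then optimal. If $p>1$ and either $sp<2$ or $N=1$, we obtain an explicit positive constant but do not determine the optimal one.

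Since the remainders are explicit, the inequalities apply directly to minimizing sequences. This leads to a necessary and sufficient condition for compactness in cooperative systems with any number of components, any order $0<s\le1$, and a merely continuous nonlinearity.

Section \ref{sec:2} contains the inequalities and their proofs. We derive the subadditivity condition in Section \ref{sec:3} and the compactness theorem in Section \ref{sec:4}. A routine lemma is proved in the Appendix.

\section{Rearrangement}\label{sec:2}

Throughout, $1\le p<\infty$ and $1\le k\le N$. We write $x=(y,z)\in\R^k\times\R^{N-k}$; when $k=N$ the variable $z$ is absent. We denote by $\cL^k$ the Lebesgue measure, by $B_r\subset\R^k$ the open ball of radius $r$ centered at $0$, and we put
\[
\omega_k=\cL^k(B_1),\qquad \theta=1-\frac1k,\qquad \kappa=2^{\theta}-1\in[0,1).
\]

\subsection{The Steiner rearrangement}

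For $u\in L^p(\RN)$ let $\mu_u(t,z)=\cL^k(\{y;\ |u(y,z)|>t\})$. The Steiner rearrangement $u^\star$ is the nonnegative function for which $\{y;\ u^\star(y,z)>t\}$ is the centered ball of measure $\mu_u(t,z)$. We use the following known facts.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item \textup{(\cite{BS,BGGK})} If $u\in W^{1,p}(\RN)$, then $u^\star\in W^{1,p}(\RN)$ and $\|\nabla u^\star\|_p\le\|\nabla u\|_p$.
\item \textup{(Riesz, see \cite{LL})} If $Q\ge0$ is radial and nonincreasing on $\R^k$, then $\int_A\int_{A'}Q(y-y')\,dy'dy$ does not decrease when the sets $A,A'$ are replaced by centered balls of the same finite measures.
\item \textup{(\cite[Theorem 1]{BH})} Let $k=N$ and $l>2$. Let $G$ be continuous on $[0,\infty)^m$, with $|G(t)|\le C(|t|^2+|t|^l)$, and supermodular, that is,
\[
G(t\vee t')+G(t\wedge t')\ge G(t)+G(t'),
\]
where $\vee,\wedge$ are the componentwise maximum and minimum. Then $\int G(f_1,\dots,f_m)\le\int G(f_1^\star,\dots,f_m^\star)$ for nonnegative $f_j\in L^2\cap L^l$.
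\end{enumerate}
\end{proposition}

\subsection{Coupled rearrangement}

Following \cite{Shibata,Ikoma}, we define for $u,v\in L^p(\RN)$
\[
(u\star v)(y,z)=\cL^1\bigl(\{t>0;\ \mu_u(t,z)+\mu_v(t,z)>\omega_k|y|^k\}\bigr).
\]
Then $\{y;\ (u\star v)(y,z)>t\}$ is the centered ball of measure $\mu_u(t,z)+\mu_v(t,z)$, and $u^\star=u\star0$. In this section we always write
\[
w=u\star v,\qquad U=\max\{u^\star,v^\star\},\qquad V=\min\{u^\star,v^\star\}.
\]
Note that $V\ne0$ exactly when the slices $u(\cdot,z)$ and $v(\cdot,z)$ are both nonzero for a set of $z$ of positive measure. For $k=N$ this just means $u\neq0$ and $v\ne0$.

For $h=(h',h'')\in\R^k\times\R^{N-k}$, we put
\[
D(f;h)=\|f(\cdot+h)-f\|_p^p,\qquad \cE(f)=\int_\RN D(f;h)\,Q(h)\,dh.
\]
Here $Q\ge0$ is a measurable kernel which, for each $h''$, is a nonincreasing function of $|h'|$. The kernel $|h|^{-N-sp}$ with $0<s<1$ gives the Gagliardo seminorm, $\cE(f)=[f]_{s,p}^p$.

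\begin{lemma}\label{lem:basic}
Let $u,v,\tilde u,\tilde v\in L^p(\RN)$. Then
\begin{enumerate}
\item $w=U\star V$ and $\|w\|_p^p=\|u\|_p^p+\|v\|_p^p$;
\item $\|u\star v-\tilde u\star\tilde v\|_p^p\le\|u-\tilde u\|_p^p+\|v-\tilde v\|_p^p$;
\item $\cE(U)+\cE(V)\le\cE(u)+\cE(v)$.
\end{enumerate}
\end{lemma}

We can now state the main theorem.

\begin{theorem}\label{thm:local}
Let $u,v\in W^{1,p}(\RN)$. Then $w\in W^{1,p}(\RN)$, and the following hold.
\begin{enumerate}
\item If $\Phi:\R^k\times\R^{N-k}\to[0,\infty)$ is convex, radial in its first variable, and $\Phi(0)=0$, then
\begin{equation}\label{eq:Phi}
\int_\RN\Phi(\nabla w)\,dx\le\int_\RN\Phi(\nabla U)\,dx+\int_\RN\Phi(\kappa\nabla_yV,\nabla_zV)\,dx.
\end{equation}
\item We have
\begin{multline}\label{eq:main}
\|\nabla w\|_p^p+\int_\RN\Bigl(|\nabla V|^p-\bigl(\kappa^2|\nabla_yV|^2+|\nabla_zV|^2\bigr)^{p/2}\Bigr)dx\\
\le\|\nabla u\|_p^p+\|\nabla v\|_p^p.
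\end{multline}
In particular, if $k=N$ or $p\ge2$, then
\begin{equation}\label{eq:main2}
\|\nabla w\|_p^p+(1-\kappa^p)\|\nabla_yV\|_p^p\le\|\nabla u\|_p^p+\|\nabla v\|_p^p.
\end{equation}
\item In \eqref{eq:main}, $\kappa$ cannot be replaced by a smaller nonnegative number. In \eqref{eq:main2}, $1-\kappa^p$ cannot be replaced by a larger number. This remains so if $u,v$ are required to be smooth, positive, vanishing at infinity and strictly decreasing in $|y|$.
\end{enumerate}
\end{theorem}

In Shibata's case $k=1$ we have $\kappa=0$. Thus for $p=2$ the whole of $\|\partial_1V\|_2^2$ is gained.

\begin{corollary}\label{cor:strict}
For $u,v\in W^{1,p}(\RN)$, the strict inequality \eqref{eq:shibata} fails if and only if $V=0$, $\|\nabla u^\star\|_p=\|\nabla u\|_p$ and $\|\nabla v^\star\|_p=\|\nabla v\|_p$.
\end{corollary}

The next two theorems concern nonlocal energies.

\begin{theorem}\label{thm:diff}
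Let $u,v\in L^p(\RN)$ and $\lambda=2^{-1/k}$. For every $h\in\RN$,
\begin{equation}\label{eq:diff}
D(w;h)\le D(U;h)+D(V;h_\lambda),\qquad h_\lambda=(\lambda h',h''),
\end{equation}
and $\lambda$ cannot be replaced by a smaller nonnegative number. If $\cE(u)$ and $\cE(v)$ are finite, then
\begin{equation}\label{eq:kernel}
\cE(w)+\int_\RN\bigl(D(V;h)-D(V;h_\lambda)\bigr)Q(h)\,dh\le\cE(u)+\cE(v).
\end{equation}
The integrand in \eqref{eq:kernel} is nonnegative, and the integral is positive if $V\ne0$ and $Q>0$.
\end{theorem}

\begin{theorem}\label{thm:frac}
Let $k=N$, $0<s<1$ and $\sigma=sp$. Let $K^*$ be the least constant $K$ such that
\begin{equation}\label{eq:frac}
[w]_{s,p}^p+(1-K)[V]_{s,p}^p\le[u]_{s,p}^p+[v]_{s,p}^p\quad\text{for all }u,v\in W^{s,p}(\RN).
\end{equation}
Put $\tau=1+\sigma$ if $N=1$, and $\tau=\max\{\sigma,1+\sigma/2\}$ if $N\ge2$. Then
\begin{enumerate}
\item $2^{1-\sigma/N}-1\le K^*\le K_0:=\bigl(2^{1-\sigma/(N\tau)}-1\bigr)^\tau<1$;
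\item if $N\ge2$ and $\sigma\ge2$, then $K^*=K_0=\kappa^\sigma$;
\item if $N\ge2$ and $\sigma<2$, then $K^*>\kappa^\sigma$;
\item if $p=1$, then $K^*=2^{1-s/N}-1$.
\end{enumerate}
\end{theorem}

For example, in $H^{1/2}(\R^3)$, (i) gives $0.396<1-K^*<0.413$.

All three proofs use the inequality
\begin{equation}\label{eq:elem}
(a+b)^\gamma\le a^\gamma+(2^\gamma-1)b^\gamma\qquad(0<b\le a,\ 0\le\gamma\le1),
\end{equation}
which holds because $a\mapsto(a+b)^\gamma-a^\gamma$ is nonincreasing.

\subsection{Proof of Lemma \ref{lem:basic}}

As in \cite{AL,FS}, we reduce statements on differences to statements on level sets. Let $\pi$ be the measure on $[0,\infty)$ given by $d\pi(c)=p(p-1)c^{p-2}dc$ if $p>1$, and by the Dirac mass at $0$ if $p=1$. Then $r_+^p=\int(r-c)_+d\pi(c)$. Hence, for $f,g\ge0$ on $\R^k$,
\begin{equation}\label{eq:cake}
\int_{\R^k}(f-g)_+^p\,dy=\iint\cL^k\bigl(\{f>t+c\}\setminus\{g>t\}\bigr)\,dt\,d\pi(c),
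\end{equation}
where $t$ ranges over $(0,\infty)$. We apply this formula on slices, to both the positive and the negative part of a difference. Below, $A,A',C,C'\subset\R^k$ are sets of finite measure.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
We may assume that all functions are nonnegative.

(i) We have $\mu_w=\mu_u+\mu_v=\mu_U+\mu_V$.

(ii) By \eqref{eq:cake}, it is enough to note that
\[
\bigl(\cL^k(A)+\cL^k(C)-\cL^k(A')-\cL^k(C')\bigr)_+\le\cL^k(A\setminus A')+\cL^k(C\setminus C').
\]

(iii) From \eqref{eq:cake} and
\[
\cL^k\bigl((A\cup C)\setminus(A'\cup C')\bigr)+\cL^k\bigl((A\cap C)\setminus(A'\cap C')\bigr)\le\cL^k(A\setminus A')+\cL^k(C\setminus C')
\]
we get $D(U;h)+D(V;h)\le D(u^\star;h)+D(v^\star;h)$. If $Q(\cdot,h'')$ is integrable, Proposition \ref{prop:known} (ii) shows that $\int\cL^k((A-h')\setminus A')Q(h',h'')\,dh'$ does not increase when $A,A'$ are replaced by centered balls. By monotone convergence this holds for every $Q$. So \eqref{eq:cake} gives $\cE(u^\star)\le\cE(u)$, and likewise for $v$.
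\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proof}[Proof of (i)]
By Proposition \ref{prop:known} (i), $U,V\in W^{1,p}(\RN)$. If $V=0$, then $w=U$ and there is nothing to prove, so let $V\ne0$. Write $\Phi(\eta,\zeta)=\phi(|\eta|,\zeta)$. Then $\phi$ is convex, and nondecreasing in its first variable.

\emph{Step 1.} Suppose first that $U$ and $V$ are positive, $C^1$, $L$-Lipschitz, vanish at infinity, and have negative radial derivative in $y$ for $y\ne0$. Put
\[
\Omega_U=\{(t,z);\ 0<t<U(0,z)\},\qquad\Omega_V=\{(t,z);\ 0<t<V(0,z)\}\subset\Omega_U.
\]
By the implicit function theorem, $\mu=\mu_U$ is $C^1$ on $\Omega_U$ with $a=-\partial_t\mu>0$, and $\nu=\mu_V$ is $C^1$ on $\Omega_V$ with $b=-\partial_t\nu>0$. Let $c_k=k\omega_k^{1/k}$. Differentiating $\mu(U(y,z),z)=\omega_k|y|^k$, we obtain $|\nabla_yU|=c_k\mu^\theta/a$ and $\nabla_zU=\nabla_z\mu/a$. The change of variables $t=U(y,z)$ gives the classical formula
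\begin{equation}\label{eq:level}
\int_\RN\Phi(\nabla U)\,dx=\int_{\Omega_U}a\,\phi\Bigl(\frac{c_k\mu^\theta}{a},\frac{\nabla_z\mu}{a}\Bigr)\,dt\,dz,
\end{equation}
and there is the same formula for $V$.

The function $w$ is determined by $(\mu+\nu)(w(y,z),z)=\omega_k|y|^k$. It is continuous on each slice. It is $C^1$ near every point with $y\neq0$ and $w(y,z)\ne V(0,z)$, and the excluded points of a slice lie in the union of a point and a sphere. Where $w>V(0,z)$ we have $w=U$. Where $w<V(0,z)$ we have
\[
|\nabla_yw|=\frac{c_k(\mu+\nu)^\theta}{a+b}\le\frac{c_k\mu^\theta+c_k\nu^\theta}{a+b}\le L,\qquad\nabla_zw=\frac{\nabla_z\mu+\nabla_z\nu}{a+b}.
\]
Moreover, the inequality $\mu(t+L|z-z'|,z)\le\mu(t,z')$ and the same one for $\nu$ pass to $\mu+\nu$. Thus $|w(y,z)-w(y,z')|\le L|z-z'|$. Hence $w$ is Lipschitz, and \eqref{eq:level} holds for $w$ with $\mu+\nu$ in place of $\mu$.

Outside $\overline{\Omega_V}$, the integrands for $w$ and $U$ coincide. On $\Omega_V$ we have $\nu\le\mu$, so $(\mu+\nu)^\theta\le\mu^\theta+\kappa\nu^\theta$ by \eqref{eq:elem}. The monotonicity and convexity of $\phi$ give
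\begin{multline*}
(a+b)\,\phi\Bigl(\frac{c_k(\mu+\nu)^\theta}{a+b},\frac{\nabla_z\mu+\nabla_z\nu}{a+b}\Bigr)\\
\le a\,\phi\Bigl(\frac{c_k\mu^\theta}{a},\frac{\nabla_z\mu}{a}\Bigr)+b\,\phi\Bigl(\frac{\kappa c_k\nu^\theta}{b},\frac{\nabla_z\nu}{b}\Bigr).
\end{multline*}
Integrating, we obtain \eqref{eq:Phi}.

\emph{Step 2.} In general, let $U_\delta=e^{\delta\Delta}U$ and $V_\delta=e^{\delta\Delta}V$ be the convolutions with the heat kernel $P_\delta$. They are smooth, Lipschitz, radial in $y$, vanish at infinity, and satisfy $0<V_\delta\le U_\delta$. The function $\partial_{1}U$ is odd in $x_1$, nonpositive for $x_1>0$, and not zero. If $\bar\xi$ denotes the reflection of $\xi$ in $\{\xi_1=0\}$, then for $x_1>0$
\[
\partial_{1}U_\delta(x)=\int_{\{\xi_1>0\}}\bigl(P_\delta(x-\xi)-P_\delta(x-\bar\xi)\bigr)\partial_1U(\xi)\,d\xi<0.
\]
The same holds for $V_\delta$, so Step 1 applies to $w_\delta=U_\delta\star V_\delta$. By Jensen's inequality, $\int\Phi(\nabla w_\delta)$ is at most the right side of \eqref{eq:Phi}, for every $\Phi$ as in (i). By Lemma \ref{lem:basic}, $w_\delta\to w$ in $L^p$ as $\delta\to0$.

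Taking $\Phi=|\cdot|^p$, we see that $\nabla w_\delta$ is bounded in $L^p$. If $p=1$, we also take a radial superlinear $\Phi$ with $\int\Phi(\nabla U)+\int\Phi(\nabla V)<\infty$, which exists by the theorem of de la Vall\'ee Poussin. This shows that $\nabla w_\delta$ is equi-integrable. In all cases $w\in W^{1,p}$ and $\nabla w_\delta\rightharpoonup\nabla w$ in $L^1_{\rm loc}$. Now \eqref{eq:Phi} follows by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of (ii) and of Corollary \ref{cor:strict}]
We have
\begin{equation}\label{eq:maxmin}
\|\nabla U\|_p^p+\|\nabla V\|_p^p=\|\nabla u^\star\|_p^p+\|\nabla v^\star\|_p^p\le\|\nabla u\|_p^p+\|\nabla v\|_p^p.
\end{equation}
Together with \eqref{eq:Phi} for $\Phi=|\cdot|^p$, this gives \eqref{eq:main}. For $p\ge2$ the integrand in \eqref{eq:main} is nondecreasing in $|\nabla_zV|$, which gives \eqref{eq:main2}.

If $V\ne0$, then $\nabla_yV\ne0$ because $V\in L^p$, and the remainder in \eqref{eq:main} is positive. If $V=0$, then $w=U$, and the corollary follows from \eqref{eq:maxmin}.
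\end{proof}

\begin{proof}[Proof of (iii)]
Let $k=N$ first. We use functions with a thin transition layer,
\[
f_\eps(y)=\min\bigl\{1,\ \bigl(1-(|y|^k-1)/\eps\bigr)_+\bigr\}.
\]
The distribution function of $f_\eps$ is $\omega_k(1+\eps(1-t))$ for $0<t<1$. Hence, for $0<\beta\le1$,
\[
f_{\beta\eps}\le f_\eps,\qquad f_\eps\star f_{\beta\eps}=f_{(1+\beta)\eps/2}(2^{-1/k}\,\cdot\,).
\]
Put $e(\eps)=\|\nabla f_\eps\|_p^p$ and, in this proof, $\sigma=p$. If \eqref{eq:main2} holds with $1-K$ in place of $1-\kappa^p$, then
\begin{equation}\label{eq:test}
2^{1-\sigma/k}\,e\bigl((1+\beta)\eps/2\bigr)\le e(\eps)+K\,e(\beta\eps).
\end{equation}
By direct computation, $e(\eps)\sim A\eps^{1-\sigma}$ as $\eps\to0$, with $A>0$. Therefore
\begin{equation}\label{eq:test2}
(1+\kappa)^\sigma(1+\beta)^{1-\sigma}\le1+K\beta^{1-\sigma}.
\end{equation}
For $k\ge2$, the choice $\beta=\kappa$ gives $K\ge\kappa^\sigma$. For $k=1$, letting $\beta\to0$ gives $K\ge0$.

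If $k<N$, multiply both test functions by $\chi(z/R)$, where $0\le\chi\in C_0^\infty$ and $\chi\neq0$. Their coupled rearrangement is multiplied by the same factor. Dividing \eqref{eq:main} or \eqref{eq:main2} by $R^{N-k}$ and letting $R\to\infty$ brings us back to \eqref{eq:test}.

Finally, suppose that an improved inequality holds for the restricted class of functions in (iii). Then it holds for $U_\delta,V_\delta$ of Step 2. These converge strongly in $W^{1,p}$, and $\|\nabla w\|_p\le\liminf\|\nabla w_\delta\|_p$. So the improved inequality would hold for the test functions, which is false.
\end{proof}

\begin{remark}
If $k=N=1$, then $\theta=0$, and Step 1 uses $V\le U$ only through $V(0)\le U(0)$. The proof therefore also gives $\|(u\star v)'\|_p\le\|u'\|_p$ whenever $\max|v|\le\max|u|$. (In Step 2, multiply the smoothed $v^\star$ by a factor tending to $1$ to keep the maxima ordered.) Applied on each line, this replaces the constant $3/4$ of \cite[Lemma 3.1]{Garrisi} by $1$.
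\end{remark}

\subsection{Proof of Theorem \ref{thm:diff}}

Fix a unit vector $\mathbf e\in\R^k$, and put $g(r,\rho,d)=\cL^k(B_r\cap(B_\rho+d\mathbf e))$ for $r,\rho,d\ge0$. This function is nondecreasing in $r$ and $\rho$, nonincreasing in $d$, and homogeneous of degree $k$.

\begin{lemma}\label{lem:lens}
Let $0\le r_2\le r_1$, $0\le\rho_2\le\rho_1$, $R^k=r_1^k+r_2^k$ and $P^k=\rho_1^k+\rho_2^k$. Then
\[
g(R,P,d)\ge g(r_1,\rho_1,d)+g(r_2,\rho_2,\lambda d).
\]
\end{lemma}

\begin{proof}
Let $C_1,C_2$ be the two intersections on the right, and $g_1,g_2$ their measures. The case $g_2=0$ is trivial. If $g_2\ge g_1$, then $R\ge r_2/\lambda$ and $P\ge\rho_2/\lambda$ give $g(R,P,d)\ge\lambda^{-k}g_2=2g_2\ge g_1+g_2$.

Let $0<g_2<g_1$, and put $\alpha_i=(g_i/(g_1+g_2))^\theta$. By H\"older's inequality,
\[
\alpha_1r_1+\alpha_2r_2\le R,\qquad\alpha_1\rho_1+\alpha_2\rho_2\le P.
\]
Hence $\alpha_1C_1+\alpha_2C_2\subset B_R\cap(B_P+d'\mathbf e)$, where $d'=(\alpha_1+\lambda\alpha_2)d$. By \eqref{eq:elem}, $\alpha_1+\kappa\alpha_2\ge1$. Since $\kappa=2\lambda-1\le\lambda$, we get $d'\ge d$. The Brunn--Minkowski inequality now yields
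\[
g(R,P,d)^{1/k}\ge g(R,P,d')^{1/k}\ge\alpha_1g_1^{1/k}+\alpha_2g_2^{1/k}=(g_1+g_2)^{1/k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Let $F$ be one of $w,U,V$. Apply \eqref{eq:cake} to the slices $F(\cdot+h',z+h'')$ and $F(\cdot,z)$, in both orders. The integrand is $\omega_kr^k-g(r,\rho,|h'|)$, where $r,\rho$ are the radii of the two level sets. In particular, $D(V;h)$ is nondecreasing in $|h'|$.

For fixed $z,t,c$, the radii belonging to $U$, $V$ and $w$ are related as $(r_1,\rho_1)$, $(r_2,\rho_2)$ and $(R,P)$ in Lemma \ref{lem:lens}. Integrating that lemma gives \eqref{eq:diff}. Then \eqref{eq:kernel} follows from Lemma \ref{lem:basic} (iii).

Suppose that $Q>0$ and that the integral in \eqref{eq:kernel} vanishes. By continuity, $D(V;h)=D(V;h_\lambda)$ for all $h$. Iterating, we get $D(V;(h',0))=D(V;0)=0$ for all $h'$, and so $V=0$.

For the optimality, let $u=v$ be the characteristic function of $B_1\times(0,1)^{N-k}$, and let $h=(h',0)$ with $|h'|=2/\lambda$. Then $D(w;h)=4\omega_k$ and $D(U;h)=2\omega_k$, while $D(V;h_{\lambda'})<2\omega_k$ for $0\le\lambda'<\lambda$.
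\end{proof}

\subsection{Proof of Theorem \ref{thm:frac}}

Here $k=N$. For $0\le r\le\rho$, we put
\[
W(r,\rho)=\int_{B_r}\int_{\RN\setminus B_\rho}|x-x'|^{-N-\sigma}dx'dx\in[0,\infty].
\]
If $f=f^\star$ and $r_f(t)$ is the radius of $\{f>t\}$, then, as in \eqref{eq:cake},
\begin{equation}\label{eq:gagl}
[f]_{s,p}^p=2\iint W\bigl(r_f(t+c),r_f(t)\bigr)\,dt\,d\pi(c).
\end{equation}

Let $\rho>1$. In polar coordinates about $x$, the inner integral defining $W$ is $\sigma^{-1}\int_{S^{N-1}}\ell^{-\sigma}$, where $\ell$ is the distance from $x$ to $\partial B_\rho$ in the given direction. We integrate over $x\in B_1$ along the chords parallel to that direction, and obtain
\begin{equation}\label{eq:chord}
W(1,\rho)=\frac{N\omega_N}{\sigma}\int_{\{\zeta\in\R^{N-1};\,|\zeta|<1\}}F_a(b)\,d\zeta,\qquad F_a(b)=\int_{-a}^a(b-\xi)^{-\sigma}d\xi,
\end{equation}
where $a=(1-|\zeta|^2)^{1/2}$ and $b=(\rho^2-|\zeta|^2)^{1/2}$. For $N=1$ this means $W(1,\rho)=2F_1(\rho)/\sigma$.

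The upper bound for $K^*$ rests on a concavity property of $W$.

\begin{lemma}\label{lem:concave}
Let $n=\tau-1$. Then $\Lambda(T)=W(1,T^{1/N})^{-1/n}$ is concave on $(1,\infty)$.
\end{lemma}

\begin{proof}
Call a positive function $F$ \emph{good} if $F^{-1/n}$ is concave. By the reverse Minkowski inequality, $\ell\mapsto(\int\ell^{-n})^{-1/n}$ is concave and nondecreasing on positive functions. Hence a finite-valued integral of good functions against a positive measure is good.

If $N=1$, then $n=\sigma$ and each $\rho\mapsto(\rho-\xi)^{-\sigma}$ is good, which proves the lemma. Let $N\ge2$.

\begin{claim*}
$F_1(b)$ is a good function of $b^2\in(1,\infty)$.
\end{claim*}

If $\sigma<2$, then $n=\sigma/2$. Expanding in powers of $1/b$ and using Euler's integral for the hypergeometric function, we find
\begin{align*}
F_1(b)&=2\sum_{j\ge0}\frac{(\sigma)_{2j}}{(2j+1)!}\,b^{-\sigma-2j}=2b^{-\sigma}\,{}_2F_1\Bigl(\frac\sigma2,\frac{\sigma+1}2;\frac32;b^{-2}\Bigr)\\
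&=C_\sigma\int_0^1(b^2-t)^{-\sigma/2}\,t^{(\sigma-1)/2}(1-t)^{-\sigma/2}dt,\qquad C_\sigma>0.
\end{align*}
This is an integral of good functions of $b^2$.

If $\sigma\ge2$, then $n=\sigma-1\ge1$. With $b=\coth\varphi$, we have
\[
nF_1(b)=Z_n:=(b-1)^{-n}-(b+1)^{-n}=2(\sinh\varphi)^n\sinh n\varphi.
\]
Since $dZ_n/db=-nZ_{n+1}$,
\[
\frac{d\,Z_n^{-1/n}}{d(b^2)}=\frac{Z_{n+1}}{2b\,Z_n^{1+1/n}}=2^{-1-1/n}\,\frac{\sinh\varphi}{(\sinh n\varphi)^{1/n}}\Bigl(1+\frac{\tanh\varphi}{\tanh n\varphi}\Bigr).
\]
The logarithmic derivatives in $\varphi$ of the two quotients on the right are
\[
\coth\varphi-\coth n\varphi\ge0,\qquad\frac2{\sinh2\varphi}-\frac{2n}{\sinh2n\varphi}\ge0.
\]
As $\varphi$ decreases when $b$ increases, the derivative of $Z_n^{-1/n}$ is nonincreasing in $b^2$. The claim is proved.

By scaling, $F_a(b)$ is a good function of $b^2=\rho^2-|\zeta|^2$. By \eqref{eq:chord}, $W(1,\rho)^{-1/n}$ is then a concave increasing function of $\rho^2$. Since $\rho^2=T^{2/N}$ is concave in $T$, the lemma follows.
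\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
\emph{Upper bounds.} By \eqref{eq:gagl} and Lemma \ref{lem:basic} (iii), the bound $K^*\le K_0$ follows once we show that
\begin{equation}\label{eq:W}
W(R,P)\le W(r_1,\rho_1)+K_0W(r_2,\rho_2)
\end{equation}
whenever $r_2\le r_1$, $r_i\le\rho_i$, $R^N=r_1^N+r_2^N$ and $P^N=\rho_1^N+\rho_2^N$. The case $r_2=0$ is trivial. By monotone convergence we may assume $r_i<\rho_i$, and by scaling $R=1$.

Put $q_i=r_i^N$ and $\Lambda_i=\Lambda(\rho_i^N/q_i)$. Then $q_1+q_2=1$ and $W(r_i,\rho_i)=q_i^{1-\sigma/N}\Lambda_i^{-n}$. By Lemma \ref{lem:concave},
\[
q_1\Lambda_1+q_2\Lambda_2\le\Lambda(P^N)=W(1,P)^{-1/n}.
\]
Let $\gamma=1-\sigma/(N\tau)\in(0,1)$, so that $K_0^{1/\tau}=2^\gamma-1$. By \eqref{eq:elem} and H\"older's inequality with exponents $\tau$ and $\tau/n$,
\[
1\le q_1^\gamma+K_0^{1/\tau}q_2^\gamma\le\bigl(q_1^{1-\sigma/N}\Lambda_1^{-n}+K_0q_2^{1-\sigma/N}\Lambda_2^{-n}\bigr)^{1/\tau}(q_1\Lambda_1+q_2\Lambda_2)^{n/\tau}.
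\]
This proves \eqref{eq:W}.

If $p=1$, only $W(r,r)=W(1,1)r^{N-s}$ occurs in \eqref{eq:gagl}. Then \eqref{eq:elem} with $\gamma=1-s/N$ gives $K^*\le2^{1-s/N}-1$.

\emph{Lower bounds.} The inequality \eqref{eq:frac} implies \eqref{eq:test}, now with $e(\eps)=[f_\eps]_{s,p}^p$. Taking $\beta=1$, we get
\begin{equation}\label{eq:lower}
1+K^*\ge2^{1-\sigma/N}=2\Bigl(\frac{1+\kappa}2\Bigr)^\sigma.
\end{equation}
This completes (i) and (iv). If $N\ge2$ and $\sigma<1$, the right side of \eqref{eq:lower} exceeds $1+\kappa^\sigma$ by strict concavity, so (iii) holds in this case.

It remains to treat $N\ge2$ and $\sigma\ge1$; then $p>1$. Put $\delta=\rho^2-1=b^2-a^2$. We have
\[
F_a(b)=\begin{cases}\bigl(\delta^{1-\sigma}(b+a)^{\sigma-1}-(b+a)^{1-\sigma}\bigr)/(\sigma-1),&\sigma>1,\\ \log(1/\delta)+2\log(b+a),&\sigma=1.\end{cases}
\]
Inserting this in \eqref{eq:chord}, we obtain, as $\delta\to0$,
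\begin{equation}\label{eq:expand}
W(1,\rho)=\begin{cases}A\delta^{1-\sigma}(1+o(1)),&\sigma\ge2,\\ A\delta^{1-\sigma}-B+o(1),&1<\sigma<2,\\ A\log(1/\delta)+B'+o(1),&\sigma=1,\end{cases}
\end{equation}
with $A,B>0$ and $B'\in\R$. For the first line we used $b+a\ge\delta^{1/2}$. For the second we used $0\le(b+a)^{\sigma-1}-(2a)^{\sigma-1}\le Ca^{\sigma-3}\delta$, and the fact that $a^{\sigma-3}$ and $a^{1-\sigma}$ are integrable over $\{|\zeta|<1\}$.

In \eqref{eq:gagl} for $f_\eps$, only the region $t+c<1$ contributes. Uniformly in this region, the radii $r=r_{f_\eps}(t+c)$ and $\rho=r_{f_\eps}(t)$ satisfy
\[
r=1+O(\eps),\qquad(\rho/r)^2-1=\tfrac2N\,\eps c\,(1+O(\eps)).
\]
Also $W(r,\rho)=r^{N-\sigma}W(1,\rho/r)$, and $c^{1-\sigma}$ and $\log c$ are $\pi$-integrable on $(0,1)$. Hence $e(\eps)$ has the expansions \eqref{eq:expand}, with $\eps$ in place of $\delta$ and new constants $A,B>0$ and $B'\in\R$.

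For $\sigma\ge2$ we thus obtain \eqref{eq:test2}, and $\beta=\kappa$ gives $K^*\ge\kappa^\sigma=K_0$. This is (ii).

For $1\le\sigma<2$, suppose that \eqref{eq:test} holds with $K=\kappa^\sigma$, and take $\beta=\kappa$. The divergent terms cancel. Letting $\eps\to0$, we are left with
\[
1+\kappa^\sigma\le2\Bigl(\frac{1+\kappa}2\Bigr)^\sigma\quad(\sigma>1),\qquad\kappa\log\kappa\le(1+\kappa)\log\frac{1+\kappa}2\quad(\sigma=1).
\]
These contradict the strict convexity of $t^\sigma$ and of $t\log t$, respectively. This proves (iii).
\end{proof}

\section{Application: the subadditivity condition}\label{sec:3}

From now on, $k=N$, $p=2$, $0<s\le1$, $m\ge1$ and $l=2+4s/N$. Let $H=H^s(\RN;\C)^m$ and $\|f\|_{\dot H^s}=\|(-\Delta)^{s/2}f\|_2$. For $s<1$, this is a constant multiple of $[f]_{s,2}$. For $\alpha\in[0,\infty)^m$, we consider
\begin{align*}
E_\alpha&=\inf_{u\in M_\alpha}J[u],\qquad M_\alpha=\{u\in H;\ \|u_j\|_2^2=\alpha_j\text{ for all }j\},\\
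J[u]&=\frac12\sum_{j=1}^m\|u_j\|_{\dot H^s}^2-\cG(u),\qquad\cG(u)=\int_\RN G(|u_1|,\dots,|u_m|)\,dx.
\end{align*}
Inequalities between vectors are componentwise. For $S\subset\{1,\dots,m\}$, the vector $t_S$ is obtained from $t$ by setting the components outside $S$ to zero. Our hypotheses are these.
\begin{itemize}
\item[(G1)] $G$ is continuous on $[0,\infty)^m$, $G(t)=o(|t|^2)$ as $t\to0$, and $G(t)=o(|t|^l)$ as $|t|\to\infty$.
\item[(G2)] $G$ is supermodular.
\item[(G3)] $\Gamma_S(t):=G(t)-G(t_S)-G(t_{S^c})>0$ for $t\in(0,\infty)^m$ and every nonempty proper subset $S$.
\end{itemize}
By (G2), $\Gamma_S$ is nonnegative and nondecreasing in each variable. So (G3) needs to be checked only near $0$. We shall use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|f\|_l^l\le C\|f\|_2^{4s/N}\|f\|_{\dot H^s}^2
\end{equation}
and the following standard facts, proved in the Appendix.

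\begin{lemma}\label{lem:std}
Assume (G1).
\begin{enumerate}
\item On bounded subsets of $L^2\cap L^l$, $\cG$ is uniformly continuous for the $L^l$ norm.
\item $-\infty<E_\alpha\le0$, and minimizing sequences are bounded in $H$.
\item If $\{u_n\}$ is bounded in $H$ and $\|u_{n,j}\|_2^2\to\beta_j$ for all $j$, then $\liminf J[u_n]\ge E_\beta$.
\item If $u_n\rightharpoonup u$ in $H$, then $J[u_n]=J[u]+J[u_n-u]+o(1)$.
\item If $\{u_n\}$ is bounded in $H$ and does not tend to $0$ in $L^l$, then, after translations, a subsequence has a nonzero weak limit.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:gain}
Assume (G1) and (G2). There is $c=c(N,s)>0$ with the following property. For $u\in M_\alpha$ and $v\in M_\beta$, the function $w=(u_j\star v_j)_{j=1}^m$ lies in $M_{\alpha+\beta}$, and
\[
J[w]\le J[u]+J[v]-c\sum_{j=1}^m\|\min\{u_j^\star,v_j^\star\}\|_{\dot H^s}^2.
\]
In particular, $E_{\alpha+\beta}\le E_\alpha+E_\beta$.
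\end{lemma}

\begin{proof}
By \eqref{eq:main2} or Theorem \ref{thm:frac} (i), it suffices to show that $\cG(w)\ge\cG(u)+\cG(v)$. If $u$ and $v$ have compact support, translate them apart. As observed in \cite{Shibata}, we then have $w_j=(|u_j|+|v_j|)^\star$, so Proposition \ref{prop:known} (iii) applies. In general, restrict $u$ and $v$ to $B_R$ and let $R\to\infty$, using Lemmas \ref{lem:basic} (ii) and \ref{lem:std} (i).
\end{proof}

We now show that strict monotonicity of the energy is enough for the subadditivity condition. No minimizer is needed.

\begin{proposition}\label{prop:sub}
Assume (G1)--(G3), and let $\alpha\in(0,\infty)^m$. If
\begin{equation}\label{eq:mono}
E_\alpha<E_\beta\quad\text{for all }0\le\beta\le\alpha,\ \beta\ne\alpha,
\end{equation}
then
\begin{equation}\label{eq:sub}
E_\alpha<E_\beta+E_{\alpha-\beta}\quad\text{for all }0\le\beta\le\alpha,\ \beta\ne0,\alpha.
\end{equation}
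\end{proposition}

\begin{proof}
Suppose that $E_\alpha=E_\beta+E_{\beta'}$, where $\beta$ and $\beta'=\alpha-\beta$ are nonzero. Take minimizing sequences $u_n\in M_\beta$ and $v_n\in M_{\beta'}$. By Lemma \ref{lem:gain} with one function equal to zero, we may assume $u_{n,j}=u_{n,j}^\star$ and $v_{n,j}=v_{n,j}^\star$.

\begin{claim*}
There is $\delta>0$ such that, for large $n$, $u_{n,j}>\delta$ on $B_\delta$ if $\beta_j>0$, and $v_{n,j}>\delta$ on $B_\delta$ if $\beta_j'>0$.
\end{claim*}

Let $\beta_j>0$, and let $\mathbf e_j$ be the $j$-th unit vector. Suppose that $u_{n,j}\to0$ in $L^l$ along a subsequence. Replacing this component by $0$, we get $E_{\beta-\beta_j\mathbf e_j}\le E_\beta$ from Lemma \ref{lem:std} (i). Then
\[
E_{\alpha-\beta_j\mathbf e_j}\le E_{\beta-\beta_j\mathbf e_j}+E_{\beta'}\le E_\alpha,
\]
contrary to \eqref{eq:mono}. Hence $\liminf\|u_{n,j}\|_l>0$. The sequence is bounded in $L^{q}$ for some $q>l$, and
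\[
\|u_{n,j}\|_l^l\le\delta^{l-2}\beta_j+\cL^N(\{u_{n,j}>\delta\})^{1-l/q}\|u_{n,j}\|_q^l.
\]
For all small $\delta$, the ball $\{u_{n,j}>\delta\}$ therefore has measure bounded below, independently of $\delta$ and of large $n$. The same applies to $v_n$, and the claim follows.

Suppose that $\beta_j>0$ and $\beta_j'>0$ for some $j$. Then $V_n=\min\{u_{n,j},v_{n,j}\}$ exceeds $\delta$ on $B_\delta$ and is bounded in $L^2$. By \eqref{eq:GN}, $\liminf\|V_n\|_{\dot H^s}>0$. Lemma \ref{lem:gain} then gives $E_\alpha<E_\beta+E_{\beta'}$, a contradiction.

Otherwise, $\beta=\alpha_S$ and $\beta'=\alpha_{S^c}$ for a nonempty proper subset $S$. Then $u_n+v_n\in M_\alpha$, and for large $n$
\begin{align*}
E_\alpha\le J[u_n+v_n]&=J[u_n]+J[v_n]-\int_\RN\Gamma_S(u_n+v_n)\,dx\\
&\le J[u_n]+J[v_n]-\cL^N(B_\delta)\,\Gamma_S(\delta,\dots,\delta).
\end{align*}
By (G3), this is again a contradiction.
\end{proof}

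\section{Application to minimizing problems for elliptic systems}\label{sec:4}

Compactness for two components and $s=1$ was proved in \cite[Theorem 4.1]{Shibata} for a $C^1$ nonlinearity with nondecreasing partial derivatives, and in \cite{Ikoma,GJ} for other classes. Schino \cite{Schino} treated $m$ components when $G$ is a sum of products. Fractional systems were studied in \cite{Bhattarai} for power nonlinearities, and in \cite{HS} under scaling hypotheses. The papers \cite{Schino,GG} also allow $L^2$-critical growth, which we do not consider. Under (G1)--(G3) we obtain an exact criterion.

\begin{theorem}\label{thm:compact}
Assume (G1)--(G3), and let $\alpha\in(0,\infty)^m$. The following are equivalent.
\begin{itemize}
\item[(a)] The monotonicity condition \eqref{eq:mono} holds.
\item[(b)] The subadditivity condition \eqref{eq:sub} holds.
\item[(c)] Every minimizing sequence $\{u_n\}\subset M_\alpha$ has a subsequence for which $u_n(\cdot-x_n)$ converges in $H$, for suitable $x_n\in\RN$.
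\end{itemize}
\end{theorem}

By Lemma \ref{lem:gain}, (a) holds whenever $E_{\eps\mathbf e_j}<0$ for all $j$ and all $\eps>0$. This is the condition (E2) of \cite{Shibata}. The other hypotheses there imply our (G1)--(G3) for the function $G(t_1^2,t_2^2)$, so Theorem \ref{thm:compact} contains \cite[Theorem 4.1]{Shibata}. The equivalence of (b) and (c) is Lions' principle \cite{Lions}; we include the short argument.

\begin{proof}
Proposition \ref{prop:sub} shows that (a) implies (b). Conversely, (b) and $E_{\alpha-\beta}\le0$ give \eqref{eq:mono} for $\beta\ne0$. For $\beta=0$ we use $E_\alpha<2E_{\alpha/2}\le0=E_0$.

Assume (b), and let $\{u_n\}$ be a minimizing sequence. Since $E_\alpha<0$, Lemma \ref{lem:std} (i) shows that $u_n$ does not tend to $0$ in $L^l$. By Lemma \ref{lem:std} (v), we may assume that $u_n\rightharpoonup u\ne0$. Let $u\in M_\beta$. Then $\|u_{n,j}-u_j\|_2^2\to\alpha_j-\beta_j$, and Lemma \ref{lem:std} (iii), (iv) give
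\[
E_\alpha=J[u]+\lim_{n\to\infty}J[u_n-u]\ge E_\beta+E_{\alpha-\beta}.
\]
By (b), $\beta=\alpha$. Hence $u_n\to u$ in $L^2$ and in $L^l$, and $\cG(u_n-u)\to0$. As $J[u]\ge E_\alpha$, we conclude that $\|u_{n,j}-u_j\|_{\dot H^s}\to0$ for all $j$. This is (c).

Finally, suppose that $E_\alpha=E_\beta+E_{\alpha-\beta}$ with $\beta\ne0,\alpha$. Choose compactly supported minimizing sequences $u_n\in M_\beta$ and $v_n\in M_{\alpha-\beta}$. Translate $v_n$ so far that the supports have distance at least $n$ and the $\dot H^s$ scalar products of $u_{n,j}$ and $v_{n,j}$ tend to $0$. Then $u_n+v_n$ is a minimizing sequence in $M_\alpha$, and no translated subsequence converges in $L^2$. So (c) fails.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:std}]
(i) Given $\eps>0$, (G1) provides a Lipschitz function $\tilde G$, with compact support in $[0,\infty)^m\setminus\{0\}$, such that $|G(t)-\tilde G(t)|\le\eps(|t|^2+|t|^l)$. Since $\tilde G$ vanishes near $0$,
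\[
|\tilde G(t)-\tilde G(t')|\le C_\eps(|t|+|t'|)^{l-1}|t-t'|.
\]
The assertion follows from H\"older's inequality.

(ii) We have $|G(t)|\le C_\eps|t|^2+\eps|t|^l$. By \eqref{eq:GN}, $J[u]\ge\frac14\sum_j\|u_j\|_{\dot H^s}^2-C_\alpha$ on $M_\alpha$. Also, by (i), $J[r^{N/2}u(r\,\cdot)]\to0$ as $r\to0$.

(iii) The components with $\beta_j=0$ tend to $0$ in $L^l$ by \eqref{eq:GN}. Replace them by $0$, and multiply the others by factors tending to $1$ so as to land in $M_\beta$. By (i), this increases $J$ by at most $o(1)$.

(iv) The quadratic part splits by weak convergence. Decompose each integral $\cG$ into its parts over $B_R$ and over $\RN\setminus B_R$. On $B_R$ we have $u_n\to u$ in $L^l$, so by (i) this part of $\cG(u_n)-\cG(u)-\cG(u_n-u)$ tends to $0$. Outside $B_R$, the $L^l$ norm of $u$ is small for large $R$, so by (i) the other part is small uniformly in $n$.

(v) Summing the Sobolev inequality over the unit cubes $I$ of a grid, we get
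\[
\|u_n\|_l^l\le C\|u_n\|_H^2\,\sup_I\|u_n\|_{L^l(I)}^{l-2}.
\]
So, along a subsequence, there are cubes on which the $L^l$ norm of $u_n$ is bounded below. Translate them to a fixed cube $I$ and use the compactness of $H^s(I)\subset L^l(I)$.
\end{proof}

\end{document}
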